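\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\Tr}{Tr}

\title[Covering radii of BCH codes beyond the Weil range]{Nearly Tight Bounds for the Covering Radii of Binary Primitive BCH Codes beyond the Weil Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the ordinary and generalized covering radii of the binary primitive
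\(e\)-error-correcting BCH code of length \(n=2^m-1\) for all
\(e\leq n^{1-\eps}\). The Weil bound gives the order of these radii only when
\(e\) is well below \(\sqrt n\). Past that point, the known upper bound on the
covering radius was of the order of the redundancy, \(e\log n\). We prove that
the covering radius is \(O_\eps(e\log\log n)\), against a lower bound of order
\(e\). More generally, for \(t\leq m\) the \(t\)-th generalized radius lies
between constant multiples of \(et\) and \(et\log(2m/t)\). The main input is a
bound on the number of dual codewords with a given bias that remains effective
where the Carlitz--Uchiyama bound is vacuous. It comes from showing, by means of
the polynomial Freiman--Ruzsa theorem, that entropy is nearly additive on sums
of biased codewords.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Parity-check columns that represent one syndrome can be reused for others. The
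generalized covering radius \(R_t(C)\) of Elimelech, Firer, and
Schwartz~\cite{EFS} measures this reuse in the worst case. It is the least \(R\)
such that any \(t\) syndromes of the binary linear code \(C\) lie in the span of
at most \(R\) columns. For \(t=1\) it is the covering radius.

Put \(q=2^m\), \(F=\F_q\), and \(n=q-1\). We write \(C_{e,m}\) for the
narrow-sense primitive binary BCH code with length \(n\) and designed distance
\(2e+1\). Its columns are
\[
 h_e(x)\eqdef(x,x^3,\ldots,x^{2e-1}),\qquad x\in F^*,
\]
and its redundancy is at most \(em\). Logarithms are to base two.

The radii are well understood when the field is enormous compared with \(e\).
After work of Helleseth~\cite{Helleseth} and Tiet\"av\"ainen~\cite{Tiet},
Vl\u{a}du\c{t} and Skorobogatov~\cite{VS} proved that \(R_1(C_{e,m})=2e-1\) for
fixed \(e\) and large \(m\). Cohen~\cite{Cohen} showed that
\(q>[(2e-3)(2e-1)!]^2\) is enough. At higher orders, Belinsky and
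Zabokritskiy~\cite{BZ} and Xiong, Yip, and Zullo~\cite{XYZ} obtained
\[
 et\leq R_t(C_{e,m})\leq(t+1)e-1
\]
for large \(m\). The sufficient condition for the upper bound in~\cite{BZ}
requires \(m>4t\log(e!)\), and that paper lists the reduction of such thresholds
as an open problem.

Character sums reach further at the price of a constant factor. The
Weil--Carlitz--Uchiyama bound gives \(R_1(C_{e,m})=O_\eps(e)\) for
\(e\leq q^{1/2-\eps}\); see~\cite{HLT,CHLL} for the method and
Proposition~\ref{prop:weil} below. That bound says nothing once \(2e-2\geq\sqrt q\).
For \(e=q^\alpha\) with \(1/2\leq\alpha<1\), we know of no earlier upper bound of
smaller order than the redundancy \(em\), while the lower bounds have order
\(e\). Our main theorem reduces this gap from \(m\) to \(\log m\), and it treats
all orders together.

\begin{theorem}[Covering radii beyond the Weil range]
\label{thm:main}
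For every \(0<\eps<1\) there is a constant \(K\) such that, whenever
\(2\leq2e\leq2^{(1-\eps)m}\) and \(1\leq t\leq m\),
\[
 \frac\eps2\,et\;\leq\;R_t(C_{e,m})\;\leq\;K\,et\log\frac{2m}{t}.
\]
In particular, \(C_{e,m}\) has covering radius \(O_\eps(e\log\log n)\).
\end{theorem}

For \(t\geq m\), monotonicity gives \(\eps em/2\leq R_t(C_{e,m})\leq em\). The
lower bound holds for every linear code with the same length and redundancy.
Hence BCH codes in this range are optimal covering codes, at every order, up to
a factor \(O_\eps(\log\log n)\). The case \(t=1\) also says that if the
power-sum system \(x_1^k+\cdots+x_w^k=s_k\), \(1\leq k\leq2e\), is solvable in
\(F\) for some \(w\), then it is solvable with \(w=O_\eps(e\log\log q)\).

The upper bound rests on a substitute for the Weil bound. Let \(\D\) be the
space of functions
\[
 f(x)=\Tr\Bigl(\sum_{j=1}^{e}\gamma_jx^{2j-1}\Bigr),\qquad\gamma_j\in F,
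\]
from \(F\) to \(\F_2\), where \(\Tr\) is the absolute trace. This is the dual of
\(C_{e,m}\) with a zero coordinate appended. The \emph{bias} of a word
\(f\in\D\) is
\[
 b(f)\eqdef\frac1q\sum_{x\in F}(-1)^{f(x)}.
\]

\begin{theorem}[Few dual words are biased]
\label{thm:count}
For every \(0<\eps<1\) there is a constant \(K_0\) such that, whenever
\(2\leq2e\leq2^{(1-\eps)m}\) and \(\lambda\geq m^{-2}\),
\[
 \log\bigl|\{f\in\D:|b(f)|\geq2^{-\lambda}\}\bigr|
 \leq K_0\,e\lambda\log\Bigl(2+\frac m\lambda\Bigr).
\]
\end{theorem}

For comparison, the classical \(2e\)-th moment estimate bounds the left-hand
side by \(e\log(2e)+2e\lambda\). When \(e\) is a power of \(q\), this has order
\(em\) however small \(\lambda\) is.

The proof of Theorem~\ref{thm:count} goes as follows. A sum of independent
biased words is still somewhat biased, and its entropy cannot exceed \(em\). If
entropy is nearly additive on such sums, then a single biased word has small
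entropy. We show that a failure of additivity produces a subspace of \(\D\) that
is densely populated by biased words. The affine symmetry of the code and
B\'ezout's theorem show that every such subspace is small.

Several ingredients come from elsewhere. We use the entropic polynomial
Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao~\cite{GGMT}, and the
four-variable ``endgame'' from its proof. Passing to a sum and a fiber is
Ar\i kan's polar transform~\cite{Arikan}. Cohen and Zakharov~\cite{CZ} extended
Freiman--Ruzsa theory to sets with \(|A+A|\leq|A|^{2-\eta}\), and
Section~\ref{sec:additivity} is in the spirit of their work. What we need is an
additive error term, because a fixed relative loss would compound over the
repeated doublings. Abbe, Sandon, Shashkov, and Viazovska~\cite{ASSV} combined
the Freiman--Ruzsa theorem with invariant subspaces to study Reed--Muller codes.
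Section~\ref{sec:subspaces} follows the same principle, with a filtration of
Harder--Narasimhan type in place of their orbit localization lemma.

We do not remove the logarithm from Theorem~\ref{thm:main}. Nor do we improve
the bounds of~\cite{BZ,XYZ} for fixed \(e,t\) and large \(m\), where they are
sharper than ours.

\paragraph{Our contributions.}
\begin{itemize}
\item We determine the covering radius of \(C_{e,m}\) up to a factor
\(O_\eps(\log\log n)\) for all \(e\leq n^{1-\eps}\).
\item We determine every generalized radius in this range up to a factor
\(O_\eps(\log(2m/t))\) for \(t\leq m\), with no field-size condition depending on
\(t\).
\item We bound the weight distribution of dual BCH codes beyond the
Carlitz--Uchiyama range.
\end{itemize}

Section~\ref{sec:preliminaries} sets up notation, proves the lower bound, and
states the entropy results that we quote. Section~\ref{sec:upper} deduces the
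upper bound from Theorem~\ref{thm:count}. Section~\ref{sec:subspaces} studies
biased words in subspaces, and Section~\ref{sec:additivity} proves
near-additivity and returns to Theorem~\ref{thm:count}.

\section{Preliminaries and lower bounds}
\label{sec:preliminaries}

\subsection{Columns and dual words}

Let \(G\subseteq F^e\) be the binary span of the columns, and put
\(r\eqdef\dim G\leq em\). When \(e\) is large, \(G\) may be smaller than
\(F^e\). Every linear functional on \(G\) gives a word of \(\D\) by composition
with \(h_e\), and this identifies \(\D\) with the dual space of \(G\). Set
\(h_e(0)=0\) and
\[
 \Sigma_w\eqdef\{h_e(x_1)+\cdots+h_e(x_w):x_1,\ldots,x_w\in F\}.
\]
Thus \(\Sigma_w\) consists of the sums of at most \(w\) columns.

\begin{lemma}
\label{lem:support}
For \(w\geq1\) and a subspace \(E\subseteq G\), the set \(\Sigma_w+E\) has density
at least \(\bigl(\sum_{f\in E^\perp}b(f)^{2w}\bigr)^{-1}\) in \(G\).
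\end{lemma}

\begin{proof}
Choose \(x_1,\ldots,x_w\in F\) and \(u\in E\) uniformly and independently. The law
of \(u+\sum_ih_e(x_i)\) has Fourier coefficient \(b(f)^w\) at \(f\in E^\perp\) and
zero elsewhere. By Parseval's identity its collision probability is
\(|G|^{-1}\sum_{f\in E^\perp}b(f)^{2w}\). By Cauchy--Schwarz, its support is at
least as large as the reciprocal of this number.
\end{proof}

\subsection{The lower bound}

The following is the ball-covering argument of~\cite{EFS}.

\begin{proposition}
\label{prop:lower}
If \(2\leq2e\leq q^{1-\eps}\) and \(1\leq t\leq m\), then
\(R_t(C_{e,m})\geq\eps et/2\).
\end{proposition}

\begin{proof}
Put \(R=R_t(C_{e,m})\). There are at most \(q^R\) sets of \(R\) columns, and each
spans at most \(2^{tR}\) ordered \(t\)-tuples. Hence
\(rt\leq(m+t)R\leq2mR\). By the BCH bound, distinct sets of \(e\) columns have
distinct sums. Therefore \(2^r\geq\binom ne\geq(q/2e)^e\geq q^{\eps e}\), so
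\(r\geq\eps em\).
\end{proof}

\subsection{Entropy inputs}

All random variables take finitely many values. We write \(H\) for Shannon
entropy, \(I\) for mutual information, and \(Y\bmod V\) for the coset \(Y+V\).
For a random vector \(Y\) over \(\F_2\) and an independent copy \(Y'\), put
\[
 \sigma(Y)\eqdef H(Y+Y')-H(Y).
\]
This is the entropic Ruzsa distance from \(Y\) to itself. We let
\(\sigma(Y\mid Z)\) be the average over \(z\) of \(\sigma\) applied to the
conditional law of \(Y\) given \(Z=z\).

\begin{theorem}[Gowers--Green--Manners--Tao {\cite[Theorem~1.8]{GGMT}}]
\label{thm:pfr}
For every random vector \(Y\) in a finite binary space there is a subspace \(V\)
with
\[
 H(Y\bmod V)+\bigl(\dim V-H(Y\mid Y\bmod V)\bigr)\leq12\,\sigma(Y).
\]
\end{theorem}

The cited theorem gives \(V\) such that
\(H(Y+u)-\frac12H(Y)-\frac12\dim V\leq6\sigma(Y)\), where \(u\) is uniform on
\(V\) and independent of \(Y\). Since \(H(Y+u)=H(Y\bmod V)+\dim V\), this is the
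displayed inequality.

We also use the entropic Balog--Szemer\'edi--Gowers lemma of
Tao~\cite{Tao}, in the form of~\cite[Lemma~A.2]{GGMT}. For any jointly
distributed binary vectors \(P,Q\), it states that
\begin{equation}
\label{eq:bsg}
 \sigma(P\mid P+Q)\leq3I(P;Q)+2H(P+Q)-H(P)-H(Q).
\end{equation}
The cited left-hand side is the average Ruzsa distance between the conditional
laws of \(P\) and \(Q\) given \(P+Q\). In characteristic two these laws are
translates of each other, so it equals \(\sigma(P\mid P+Q)\).

\section{The upper bound at every order}
\label{sec:upper}

This section proves Theorem~\ref{thm:main}, with the proof of
Theorem~\ref{thm:count} deferred to Section~\ref{sec:additivity}. As
in~\cite{BZ,XYZ}, all targets share one set of columns, and each target has a
further set of its own.

\subsection{The Weil range}

For small \(e\), a standard moment calculation suffices.

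\begin{proposition}
\label{prop:weil}
Suppose that \(2e=q^\alpha\) with \(\alpha<1/2\), and that
\(t+1\leq q^{1-2\alpha}\). Then
\[
 R_t(C_{e,m})\leq(t+1)\Bigl(\frac{1-\alpha}{1-2\alpha}\,e+2\Bigr).
\]
\end{proposition}

\begin{proof}
If \(h_e(x_1)+\cdots+h_e(x_{2e})=0\), the BCH bound forces the \(x_i\) to split
into equal pairs. For uniform \(x_i\) this has probability at most
\((2e)^eq^{-e}\). By orthogonality, \(\sum_fb(f)^{2e}\leq(2e)^e=q^{\alpha e}\).
The Weil bound gives \(|b(f)|\leq q^{\alpha-1/2}\) for \(f\neq0\). With
\(w=\lfloor(1-\alpha)e/(1-2\alpha)\rfloor+2\), it follows that
\[
 \sum_{f\neq0}b(f)^{2w}\leq q^{\alpha e-(1-2\alpha)(w-e)}
 <q^{-(1-2\alpha)}\leq\frac1{t+1}.
\]
By Lemma~\ref{lem:support}, the complement of \(\Sigma_w\) has density less than
\(1/(t+1)\). So for any targets \(s_1,\ldots,s_t\) there is \(z\in\Sigma_w\) with
\(s_i+z\in\Sigma_w\) for all \(i\). The columns used in these \(t+1\)
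representations span every target.
\end{proof}

\subsection{The general case}

We first use Theorem~\ref{thm:count} to cover a set of density \(2^{-e/m}\).
Concentration of measure then carries us to the whole syndrome space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. Since \(R_t\leq em\), we may
assume that \(m\) is large in terms of \(\eps\). If \(2e\leq q^{1/4}\),
Proposition~\ref{prop:weil} gives \(R_t\leq7et\). Assume therefore that
\(2e>q^{1/4}\). Put
\[
 \varphi(\lambda)\eqdef K_0e\lambda\log(2+m/\lambda),\qquad
 w\eqdef\lceil\varphi(t)/t\rceil,\qquad y\eqdef18tw.
\]
The function \(\varphi\) is increasing, and \(\varphi(\lambda)/\lambda\) is
decreasing.

Let \(E\) be the span of \(h_e(x)\) for \(y\) independent uniform elements
\(x\in F\). Then
\begin{equation}
\label{eq:partition}
 \E\sum_{f\in E^\perp}b(f)^{2w}
 =\sum_{f\in\D}b(f)^{2w}\Bigl(\frac{1+b(f)}2\Bigr)^{y}.
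\end{equation}
By Theorem~\ref{thm:count}, the words with \(|b(f)|\geq2^{-1/m^2}\) contribute at
most \(2^{\varphi(m^{-2})}\). Words with zero bias contribute nothing. A nonzero
bias exceeds \(2^{-m}\) in absolute value, so the remaining words fall into at
most \(3\log m+1\) classes
\[
 2^{-2\lambda}\leq|b(f)|<2^{-\lambda},\qquad\lambda=2^im^{-2},\quad i\geq0.
\]
Such a class has at most \(2^{\varphi(2\lambda)}\leq2^{2\varphi(\lambda)}\) words.
By convexity, \((1+2^{-\lambda})/2\leq2^{-\min\{\lambda,1\}/3}\). The logarithm of
the contribution of the class is therefore at most
\[
 2\varphi(\lambda)-2w\lambda-\tfrac13y\min\{\lambda,1\}.
\]
This is nonpositive in each of three cases.
\begin{itemize}
\item If \(\lambda\geq t\), then \(\varphi(\lambda)\leq w\lambda\).
\item If \(1\leq\lambda<t\), then \(2\varphi(\lambda)\leq2tw\leq y/3\).
\item If \(m^{-2}\leq\lambda<1\), then
\(2\varphi(\lambda)\leq6\lambda\varphi(1)\leq6\lambda tw=y\lambda/3\).
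\end{itemize}
Hence~\eqref{eq:partition} is at most \(2^{\varphi(m^{-2})}+3\log m+1\). For large
\(m\) this is at most \(2^{e/m}\), because \(\varphi(m^{-2})\leq e/(2m)\) and
\(e>q^{1/4}/2\). By Lemma~\ref{lem:support}, we can fix \(E\) so that
\(A\eqdef\Sigma_w+E\) has density at least \(2^{-e/m}\).

Identify \(G\) with \(\F_2^r\) through a basis consisting of columns. Let \(d(s)\)
be the Hamming distance from \(s\) to \(A\), and let \(\bar d\) be its mean over
\(G\). The bounded-differences inequality~\cite{McDiarmid} gives
\[
 2^{-e/m}\leq\Pr\bigl[d(s)=0\bigr]\leq\exp(-2\bar d^{\,2}/r).
\]
Since \(r\leq em\), we get \(\bar d\leq e\). By Markov's inequality,
\(A+\Sigma_{3e}\) has density at least \(2/3\). Its sum with itself is therefore
all of \(G\); that is,
\[
 G=\Sigma_{2w+6e}+E.
\]
Any \(t\) targets can share the at most \(y\) columns spanning \(E\). Thus
\[
 R_t(C_{e,m})\leq y+t(2w+6e)=20tw+6et.
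\]
Finally, \(w\leq2K_0e\log(2m/t)+1\).
\end{proof}

\section{Biased words in subspaces}
\label{sec:subspaces}

We now begin the proof of Theorem~\ref{thm:count}. We may assume that
\(\eps\leq1/4\). Since \(\log|\D|\leq em\leq m^3e\lambda\), we may also assume
that \(m\) is large in terms of \(\eps\). These assumptions, together with
\(2e\leq q^{1-\eps}\), stay in force through Section~\ref{sec:additivity}.

The goal of this section is Proposition~\ref{prop:subspace}. It says that a
biased random word can be close to uniform on a subspace only if the subspace is
small.

\subsection{The cost of a random word}

Let \(\Gamma\) be the group of maps \(x\mapsto ax+c\), with \(a\in F^*\) and
\(c\in F\). For \(f\in\D\) and \(g\in\Gamma\), put
\[
 f^g(x)\eqdef f(g(x))+f(g(0)).
\]
An affine substitution preserves the degree of a polynomial, and
\(\Tr(\gamma^2x^{2k})=\Tr(\gamma x^k)\). Hence \(f^g\in\D\). This defines a linear
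action of \(\Gamma\) on \(\D\) that preserves \(|b|\). We call a subspace, or the
law of a random word, \emph{invariant} if this action preserves it.

For a word \(f\) and a random word \(X\), define
\[
 \ell(f)\eqdef\min\Bigl\{\log\frac1{|b(f)|},\,\frac m8\Bigr\},
 \qquad
 \Lambda(X)\eqdef\E\,\ell(X)+m^{-2}.
\]
We call \(\Lambda(X)\) the \emph{cost} of \(X\). A word of small cost is typically
strongly biased.

\begin{lemma}[Cost is subadditive]
\label{lem:cost}
If \(X\) and \(X'\) are independent and have invariant laws, then \(X+X'\) has an
invariant law and
\[
 \Lambda(X+X')\leq\Lambda(X)+\Lambda(X').
\]
\end{lemma}

\begin{proof}
Invariance is clear. For the inequality, it suffices to prove that
\[
 \E_g\,\ell\bigl(f+(f')^g\bigr)\leq\ell(f)+\ell(f')+m^{-2}
\]
for fixed \(f,f'\) and uniform \(g\in\Gamma\). This is trivial if
\(\ell(f)+\ell(f')\geq m/8\). Otherwise \(\beta\eqdef b(f)b(f')\) satisfies
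\(|\beta|=2^{-\ell(f)-\ell(f')}>q^{-1/8}\).

Write \((-1)^f=b(f)+u\) and \((-1)^{f'}=b(f')+u'\). The functions \(u,u'\) have
mean zero and mean squares \(\rho,\rho'\leq1\). Up to sign, the bias of
\(f+(f')^g\) is \(\beta+\xi\), where \(\xi=\E_xu(x)u'(g(x))\). Since \(\Gamma\) is
doubly transitive, \(\E_gu'(g(x))u'(g(x'))\) equals \(\rho'\) for \(x=x'\) and
\(-\rho'/(q-1)\) otherwise. It follows that \(\E_g\xi^2=\rho\rho'/(q-1)\).

Thus \(|\xi|\leq q^{-1/4}\leq q^{-1/8}|\beta|\) outside an event of probability
\(2q^{-1/2}\). As \(\ell\leq m/8\) always,
\[
 \E_g\,\ell\bigl(f+(f')^g\bigr)
 \leq\ell(f)+\ell(f')-\log(1-q^{-1/8})+\frac m4q^{-1/2}.
\]
For large \(m\), the last two terms total at most \(m^{-2}\).
\end{proof}

\subsection{Invariant subspaces}

The next lemma is the only step of the proof that uses the size of the
exponents. It replaces the Weil bound by a count of nonsingular solutions.

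\begin{lemma}
\label{lem:invariant}
Let \(U\subseteq\D\) be an invariant subspace, and let \(T\) be a random word with
\(\Lambda(T)\leq\eps m/8\). Then
\[
 H(T\mid T\bmod U)\leq(1-\eps/4)\dim U.
\]
\end{lemma}

\begin{proof}
We may assume that \(U\neq0\). Being invariant under \(x\mapsto ax\), the space
\(U\) is a cyclic subcode of \(\D\), and hence a sum of minimal cyclic codes. So
there is a set \(\mathcal I\) of \(s\geq1\) odd integers in \([1,2e-1]\) such that
\[
 U=\Bigl\{\Tr\sum_{k\in\mathcal I}\gamma_kx^k:\gamma_k\in F\Bigr\},
 \qquad\dim U\leq sm.
\]
Let \(x_1,\ldots,x_{2s}\) be independent and uniform in \(F\). Let \(\pi\) be the
probability that \(\sum_ix_i^k=0\) for every \(k\in\mathcal I\). Expanding the
power and averaging over the \(\gamma_k\) gives, for every \(f_0\in\D\),
\begin{equation}
\label{eq:moment}
 \sum_{f\in f_0+U}b(f)^{2s}\leq\pi\,|U|.
\end{equation}

To bound \(\pi\), put \(p=2e/q\) and
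\(\tau(x)=(x^{k-1})_{k\in\mathcal I}\in F^s\). The exponents are odd, so
\(\tau(x_i)\) is the \(i\)-th column of the Jacobian of the system. A nonzero
linear form in \(\tau(x)\) is a nonzero polynomial of degree less than \(2e\).
Hence, for uniform \(x\), the vector \(\tau(x)\) lies in any given proper subspace
with probability at most \(p\).

If the vectors \(\tau(x_i)\) do not span \(F^s\), then at least \(s\) of them lie in
the span of their predecessors, which is a proper subspace. This has probability
at most \(\binom{2s}sp^s\). If they do span, then some \(s\) of the variables have
a nonzero Jacobian minor. Once the other \(s\) variables are fixed, B\'ezout's
theorem allows at most \((2e)^s\) such nonsingular solutions. This case also
contributes at most \(\binom{2s}sp^s\). Therefore
\[
 \pi\leq2\binom{2s}sp^s\leq(4q^{-\eps})^s.
\]

We have \(2^{-2s\ell(f)}\leq b(f)^{2s}+q^{-s/4}\). By~\eqref{eq:moment}, for large
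\(m\),
\[
 \sum_{f\in f_0+U}2^{-2s\ell(f)}\leq2(4q^{-\eps})^s|U|\leq q^{-\eps s/2}|U|.
\]
Gibbs' inequality states that
\(H(Y)\leq\log\sum_y\omega(y)-\E\log\omega(Y)\) for positive weights \(\omega\).
Apply it on each coset of \(U\) with \(\omega=2^{-2s\ell}\), and average. This
gives
\[
 H(T\mid T\bmod U)\leq\dim U-\frac{\eps ms}2+2s\Lambda(T)
 \leq\dim U-\frac{\eps ms}4.
\]
The lemma follows because \(ms\geq\dim U\).
\end{proof}

\subsection{Arbitrary subspaces}

The subspaces supplied by Theorem~\ref{thm:pfr} have no symmetry, and they depend
on side information. We reduce them to the invariant case by adding random
images under \(\Gamma\) until invariant subspaces are nearly filled. Different
invariant pieces fill at different rates, so we first sort the pieces by rate.

\begin{proposition}[Subspaces of biased words]
\label{prop:subspace}
There is a constant \(K_1\geq1\), depending only on \(\eps\), with the following
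property. Let \(Y\) be a random word, let \(Z\) be any random variable, and let
\(V\subseteq\D\) be a subspace determined by \(Z\). Put
\[
 \delta\eqdef\E\dim V-H(Y\mid Z,\,Y\bmod V).
\]
Then
\[
 \E\dim V\leq K_1\bigl(\delta+e\Lambda(Y)\bigr).
\]
\end{proposition}

\begin{proof}
Adjoin the coset \(Y\bmod V\) to \(Z\). Then choose an independent uniform
\(g\in\Gamma\), and replace \(Y,V,Z\) by \(Y^g,V^g,(Z,g)\). These changes do not
affect \(\E\dim V\), \(\delta\), or \(\Lambda\eqdef\Lambda(Y)\). We may therefore
assume that \(Y\) and \(V\) have invariant laws, and that \(Z\) determines a coset
of \(V\) containing \(Y\).

Put \(\kappa=\lceil\ln(8/\eps)\rceil\) and \(K_1=32\kappa/\eps\). If
\(\kappa\Lambda>\eps m/8\), then \(\dim V\leq em\leq K_1e\Lambda\), and we are
done. Otherwise, let \(J\geq0\) be the largest integer with
\(\kappa2^J\Lambda\leq\eps m/8\).

\medskip
\noindent\emph{The filtration.}
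For a subspace \(W\subseteq\D\), put \(v(W)\eqdef\E\dim(V\cap W)\). This function
is invariant under \(\Gamma\), and it is supermodular:
\[
 v(W+W')+v(W\cap W')\geq v(W)+v(W').
\]
For each \(j\geq-1\), the maximizers of \(v(W)-2^{-j}\dim W\) are therefore closed
under sums. Let \(U_j\) be the largest maximizer. It is unique, hence invariant,
and \(U_{-1}=0\). Moreover,
\[
 v(U_{j-1}+U_j)-v(U_j)\geq v(U_{j-1})-v(U_{j-1}\cap U_j)
 \geq2^{1-j}\bigl(\dim(U_{j-1}+U_j)-\dim U_j\bigr).
\]
So \(U_{j-1}+U_j\) is also a maximizer at index \(j\), which shows that
\(U_{j-1}\subseteq U_j\).

For \(0\leq j\leq J\), define
\[
 d_j\eqdef\dim U_j-\dim U_{j-1},\qquad v_j\eqdef v(U_j)-v(U_{j-1}),
\]
\[
 \delta_j\eqdef v_j-H(Y\bmod U_{j-1}\mid Z,\,Y\bmod U_j).
\]
The maximizing properties of \(U_{j-1}\) and \(U_J\) give
\begin{equation}
\label{eq:slopes}
 v_j\leq2^{1-j}d_j,\qquad\E\dim V=v(\D)\leq v(U_J)+2^{-J}r.
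\end{equation}
Given \(Z\) and \(Y\bmod U_j\), the class \(Y\bmod U_{j-1}\) lies in a known coset
of
\[
 \overline V\eqdef\bigl((V\cap U_j)+U_{j-1}\bigr)/U_{j-1}.
\]
This space has mean dimension \(v_j\), so \(\delta_j\geq0\). In the same way,
\(H(Y\bmod U_J\mid Z)\leq\E\dim V-v(U_J)\). The chain rule now gives
\begin{equation}
\label{eq:deficits}
 \delta_0+\cdots+\delta_J\leq\delta.
\end{equation}

\medskip
\noindent\emph{Filling one piece.}
Let \((Y_i,Z_i)\), \(1\leq i\leq\kappa2^J\), be independent copies of \((Y,Z)\),
and put \(T=\sum_iY_i\). By Lemma~\ref{lem:cost}, \(\Lambda(T)\leq\eps m/8\). We
claim that, for \(0\leq j\leq J\),
\begin{equation}
\label{eq:filling}
 H(T\bmod U_{j-1}\mid T\bmod U_j)\geq(1-\eps/8)d_j-\kappa2^j\delta_j.
\end{equation}
Put \(N=\kappa2^j\). Condition on all \(Z_i\), on all \(Y_i\bmod U_j\), and on
\(Y_i\) for \(i>N\). These data determine \(T\bmod U_j\), so the conditioning can
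only lower the left-hand side. The classes \(Y_i\bmod U_{j-1}\), \(i\leq N\),
remain independent, and they lie in known cosets of the corresponding spaces
\(\overline V_i\). The addition map from \(\bigoplus_{i\leq N}\overline V_i\) has a
kernel of dimension \(\sum_i\dim\overline V_i-\dim\sum_i\overline V_i\), and it
loses at most that much entropy. Hence the left-hand side
of~\eqref{eq:filling} is at least
\[
 \E\dim(\overline V_1+\cdots+\overline V_N)-N\delta_j.
\]
For any fixed \(W\) with \(U_{j-1}\subseteq W\subseteq U_j\), adding
\(V\cap U_j\) to \(W\) raises its dimension on average by
\[
 v(U_j)-v(W)\geq2^{-j}(\dim U_j-\dim W).
\]
Each summand thus multiplies the expected codimension in \(U_j/U_{j-1}\) by at
most \(1-2^{-j}\). After \(N\) summands, the expected codimension is at most
\(\exp(-\kappa)d_j\leq\eps d_j/8\). This proves~\eqref{eq:filling}.

\medskip
\noindent\emph{Summing over the pieces.}
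Add~\eqref{eq:filling} over the indices \(0,\ldots,j\). The left-hand sides sum
to \(H(T\mid T\bmod U_j)\), which Lemma~\ref{lem:invariant} bounds by
\((1-\eps/4)\dim U_j\). Therefore
\[
 \frac\eps8\sum_{i\leq j}d_i\leq\kappa\sum_{i\leq j}2^i\delta_i
 \qquad(0\leq j\leq J).
\]
Multiply by \(2^{-j}\) and sum over \(j\). The weight \(\sum_{j=i}^J2^{-j}\) lies
between \(2^{-i}\) and \(2^{1-i}\), so~\eqref{eq:slopes} and~\eqref{eq:deficits}
yield
\[
 \frac\eps{16}\,v(U_J)\leq\frac\eps8\sum_{i\leq J}2^{-i}d_i\leq2\kappa\delta.
\]
Thus \(v(U_J)\leq K_1\delta\). The maximality of \(J\) gives
\(2^{-J}r\leq16\kappa e\Lambda/\eps\leq K_1e\Lambda\). The second inequality
in~\eqref{eq:slopes} completes the proof.
\end{proof}

\section{Near-additivity of entropy on biased words}
\label{sec:additivity}

This section supplies the deferred input. We state its result first.

\begin{theorem}[Near-additivity]
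\label{thm:additivity}
There is a constant \(K_2\), depending only on \(\eps\), such that if \(X,X'\) are
independent random words with the same invariant law, then
\[
 H(X+X')\geq2H(X)-K_2\,e\Lambda(X).
\]
\end{theorem}

The Freiman--Ruzsa theorem shows only that the entropy of a sum exceeds that of a
summand by a small fixed factor. We raise this factor to two by comparing the two
orders in which a sum and a fiber can be formed.

\subsection{Sums and fibers}

We first combine Theorem~\ref{thm:pfr} with the preceding section.

\begin{lemma}
\label{lem:doubling}
For every random word \(Y\) and every random variable \(Z\),
\[
 H(Y\mid Z)\leq K_1\bigl(12\,\sigma(Y\mid Z)+e\Lambda(Y)\bigr).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:pfr} to each conditional law of \(Y\). This gives a
subspace \(V\) determined by \(Z\) such that, with \(\delta\) as in
Proposition~\ref{prop:subspace},
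\[
 H(Y\bmod V\mid Z)+\delta\leq12\,\sigma(Y\mid Z).
\]
By that proposition,
\[
 H(Y\mid Z)\leq H(Y\bmod V\mid Z)+\E\dim V
 \leq H(Y\bmod V\mid Z)+K_1\bigl(\delta+e\Lambda(Y)\bigr).
\]
Since \(K_1\geq1\), the lemma follows.
\end{proof}

A \emph{source} is a pair \(\X=(X,Z)\), where \(X\) is a random word with an
invariant law and \(Z\) is arbitrary side information. Put
\(H(\X)\eqdef H(X\mid Z)\) and \(\Lambda(\X)\eqdef\Lambda(X)\). From two
independent copies of \(\X\) we form its \emph{sum} and its \emph{fiber},
\[
 \X^+\eqdef\bigl(X_1+X_2,\,(Z_1,Z_2)\bigr),\qquad
 \X^-\eqdef\bigl(X_1,\,(X_1+X_2,Z_1,Z_2)\bigr).
\]
Both are sources. Let \(L(\X)\eqdef H(\X^-)\) be the entropy lost in addition. The
chain rule and Lemma~\ref{lem:cost} give
\begin{equation}
\label{eq:polar}
 H(\X^+)=2H(\X)-L(\X),\qquad
 \Lambda(\X^+)\leq2\Lambda(\X),\qquad
 \Lambda(\X^-)=\Lambda(\X).
\end{equation}

\begin{proposition}
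\label{prop:recursion}
Put \(c\eqdef1/(1+36K_1)\). Every source satisfies
\begin{equation}
\label{eq:recursion}
 2L(\X)-L(\X^-)\leq(1-c)L(\X^+)+e\Lambda(\X).
\end{equation}
\end{proposition}

\begin{proof}
Take four independent copies \((X_i,Z_i)\) of \(\X\), and put
\[
 \Omega=(X_1+X_2+X_3+X_4,\,Z_1,Z_2,Z_3,Z_4),\qquad
 P=X_1+X_2,\qquad Q=X_1+X_3.
\]
Then \(P+Q=X_2+X_3\). By the definitions and~\eqref{eq:polar},
\[
 a\eqdef H(P\mid\Omega)=L(\X^+),\qquad
 a'\eqdef H(Q\mid P,\Omega)=H\bigl((\X^-)^+\bigr)=2L(\X)-L(\X^-).
\]
Permuting the first three copies permutes \(P,Q,P+Q\) in all possible ways, and
it does not change the information contained in \(\Omega\). Hence each of these
three words has entropy \(a\) given \(\Omega\). Each has entropy \(a'\) given
\(\Omega\) and one of the other two. In particular,
\(I(P;Q\mid\Omega)=a-a'\).

Apply~\eqref{eq:bsg} for each value of \(\Omega\) and average. The last three
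terms cancel, leaving
\[
 \sigma(P\mid P+Q,\Omega)\leq3(a-a').
\]
Since \(\Lambda(P)\leq2\Lambda(\X)\), Lemma~\ref{lem:doubling} gives
\[
 a'=H(P\mid P+Q,\Omega)\leq36K_1(a-a')+2K_1e\Lambda(\X).
\]
Solving for \(a'\) yields \(a'\leq(1-c)a+e\Lambda(\X)\).
\end{proof}

\subsection{From the recursion to an additive error}

We use~\eqref{eq:recursion} twice. The first use makes the loss a small fraction
of the entropy. The second removes that fraction.

\begin{proof}[Proof of Theorem~\ref{thm:additivity}]
Suppose that, for some \(0<\eta\leq1\) and \(B\geq0\), every source satisfies
\begin{equation}
\label{eq:bootstrap}
 L(\X)\leq\eta H(\X)+Be\Lambda(\X).
\end{equation}
This is true for \((\eta,B)=(1,0)\), since conditioning does not increase
entropy. Applying~\eqref{eq:bootstrap} to \(\X^-\) and \(\X^+\) gives
\[
 L(\X^-)\leq\eta L(\X)+Be\Lambda(\X),\qquad
 L(\X^+)\leq\eta\bigl(2H(\X)-L(\X)\bigr)+2Be\Lambda(\X).
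\]
Substituting both into~\eqref{eq:recursion}, we obtain
\[
 (2-c\eta)L(\X)\leq2(1-c)\eta H(\X)+(3B+1)e\Lambda(\X).
\]
Now \(2-c\eta\geq2-c\geq1\) and \(2(1-c)/(2-c)\leq1-c/2\).
Hence~\eqref{eq:bootstrap} also holds for the pair
\(\bigl((1-c/2)\eta,\,3B+1\bigr)\). After a number of repetitions depending only
on \(c\), it holds with \(\eta=c\) and some \(B=B_0\) depending only on \(\eps\).

Apply this final form to \(\X^-\) alone. Then~\eqref{eq:recursion} becomes
\[
 (2-c)L(\X)\leq(1-c)L(\X^+)+(B_0+1)e\Lambda(\X).
\]
Let \(M\) be the supremum of \(L(\X)/(e\Lambda(\X))\) over all sources. It is
finite, because \(L\leq em\) and \(\Lambda\geq m^{-2}\).
By~\eqref{eq:polar}, \(L(\X^+)\leq2Me\Lambda(\X)\). Therefore
\[
 (2-c)M\leq2(1-c)M+B_0+1,
\]
and so \(M\leq K_2\eqdef(B_0+1)/c\). For a source with constant side information,
\(L(\X)=2H(X)-H(X+X')\). This proves the theorem.
\end{proof}

\subsection{The return to the weight distribution}

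\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let \(X\) be uniform on \(\{f\in\D:|b(f)|\geq2^{-\lambda}\}\). This set contains
zero and is preserved by \(\Gamma\), and
\(\Lambda(X)\leq\lambda+m^{-2}\leq2\lambda\). Let \(S_k\) be a sum of \(k\)
independent copies of \(X\). By Lemma~\ref{lem:cost}, \(S_k\) has an invariant law
and \(\Lambda(S_k)\leq2k\lambda\). Theorem~\ref{thm:additivity} then gives
\[
 \frac{H(S_k)}k\leq\frac{H(S_{2k})}{2k}+K_2e\lambda.
\]
Put \(j=\lceil\log(2+m/\lambda)\rceil\), and add these inequalities for
\(k=1,2,4,\ldots,2^{j-1}\). Since \(H(S_{2^j})\leq em\), we find
\[
 H(X)\leq\frac{em}{2^j}+jK_2e\lambda
 \leq(1+2K_2)\,e\lambda\log\Bigl(2+\frac m\lambda\Bigr).
\]
The left-hand side is the logarithm of the number of words being counted.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}
\label{sec:conclusion}

The square-root barrier of the Weil bound does not limit the covering behavior of
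BCH codes by more than a factor \(O_\eps(\log\log n)\), at any order. Above the
barrier, the proof uses only two features of the code. One is the doubly
transitive affine group. The other is the B\'ezout estimate for cyclic subcodes in
Lemma~\ref{lem:invariant}. The constants are effective but large, and we have not
tried to optimize them.

We expect that \(R_t(C_{e,m})=\Theta_\eps(et)\) throughout the range of
Theorem~\ref{thm:main}. This is proved here when \(t\) is at least a fixed
fraction of \(m\), and Proposition~\ref{prop:weil} gives it when \(e\) is at most
\(q^{1/2-\eps}\). In the remaining cases the logarithm arises from adding the
errors of Theorem~\ref{thm:additivity} over the successive doublings.

Such errors do accumulate for general random vectors, as the Bernoulli example
in~\cite{CZ} illustrates. If a vector in \(\F_2^N\) has independent coordinates of
mean \(p\), then a sum of \(k\) copies has entropy of order \(kpN\log(1/kp)\) while
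\(kp\) is small, and every doubling loses an amount of order \(kpN\). One way to
exclude this behavior for BCH codes would be to strengthen
Proposition~\ref{prop:subspace}, replacing \(e\Lambda\) by
\(e\Lambda(\Lambda/m)^\theta\) for some \(\theta>0\). The range
\(e=n^{1-o(1)}\) also remains open.

\end{document}
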